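# Mirror Floquet Gauge Pumps Count Degenerate Ground States of Interacting Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Floquet gauge pump is designed to reveal degenerate ground states through an anomalous period of the current across a bridge. We prove that this criterion is exact when the bridge joins a system to its mirror image. The energy of such a junction returns to its untwisted value if and only if the twist is an unbroken symmetry. The period of the current therefore counts the symmetry-related ground states. The interactions, dimension and bridge strength are arbitrary, provided the untwisted junction is gapped. We show that this condition cannot be dropped, and we give criteria for it that involve only the isolated system. We also obtain a nonperturbative lower bound on the signal, and its exact leading term when the order is invisible to linear response. For the driven XYZ chain, the period of the magnetization current doubles exactly when parity is broken.

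---

*Introduction.*—Degenerate ground states are the common mark of broken discrete symmetries and of many topological phases. A junction offers a way to observe them. When a phase difference is advanced by one period of the Hamiltonian, the degenerate states can be permuted, and the current need not repeat. The best known example is the $4\pi$ Josephson effect of Majorana chains [1,2].

Kumar, Ortiz, Richerme and Seradjeh [3] developed this idea into the Floquet gauge pump, in which a periodic drive sets the phases on the two sides of a bridge. They treated the XY chain, which maps to free fermions, numerically and to second order in the bridge. They found a current that is linear in the bridge amplitude in the ordered phase and quadratic in the disordered phase, and they anticipated that the probe would work in complex interacting systems. Related studies cover spin junctions with interactions inside the link [4], weakly linked Floquet superconductors [5], spin helices [6], and topologically ordered barriers [7]. They rest on free particles, special models, effective theories or numerics.

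One step has remained open in general. Symmetry shows that a cycle permutes the branches of the energy. It does not show that the branches differ, and if they coincide the sensor sees nothing. First-order perturbation theory settles this only for a weak bridge that couples directly to the order parameter.

In this Letter, we settle it for a bridge between a system and its mirror image. We prove that every broken symmetry accessible through the bridge lengthens the period of the current, while no unbroken symmetry does. We then bound the size of the effect.

The starting point is the reflection inequality of Kennedy, Lieb and Shastry [8,9], together with Lieb's uniqueness argument [10]. For finite matrices, the equality case is a form of the Perron–Frobenius theory of positive maps [11], familiar from matrix product states [12,13]. Spontaneous symmetry breaking, however, requires an infinite system. There the twisted energy is an infimum that need not be attained, and the finite-dimensional conclusion can fail. We show that a gap at zero twist alone restores it. All proofs are in the Supplemental Material.

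*Mirror gauge pump.*—The sample has a Hamiltonian $H\ge0$ on a separable Hilbert space $\mathcal H$. For a driven sample, $H$ is the high-frequency Floquet Hamiltonian, as in Ref. [3]. The bridge couples bounded Hermitian operators $A_1,\dots,A_r$ to their images in a complex-conjugate copy:

$$
H_{\rm gp}(T)=H\otimes1+1\otimes\bar H-g\sum_{k=1}^r (TA)_k\otimes\bar A_k ,\qquad g>0. \tag{1}
$$

The twist $T$ is a real orthogonal $r\times r$ matrix. Let $\epsilon(T)$ be the bottom of the spectrum of $H_{\rm gp}(T)$, and let $\epsilon_0=\epsilon(1)$. We use two conditions.

**(A)** No closed subspace other than $0$ and $\mathcal H$ is invariant under all $A_k$ and all $e^{-\tau H}$, $\tau>0$.

**(B)** The value $\epsilon_0$ is separated from the rest of the spectrum of $H_{\rm gp}(1)$ by a gap $\gamma>0$.

They imply that $H_{\rm gp}(1)$ has a unique ground state $\Psi_0$. Nothing is assumed about $T\ne1$.

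**Theorem 1.** *Assume (A) and (B). Then $\epsilon(T)\ge\epsilon_0$, and the following are equivalent:*

1. *$\epsilon(T)=\epsilon_0$.*
2. *$\epsilon(T'T)=\epsilon(T')$ for every twist $T'$.*
3. *There is a unitary $U$ on $\mathcal H$ that commutes with $H$ and satisfies $UA_kU^\dagger=(TA)_k$ for all $k$.*

*In this case $(U\otimes1)\Psi_0$ is the unique ground state of $H_{\rm gp}(T)$.*

To apply the theorem, consider a *lattice sample*. By this we mean a spin system in any dimension, with any interaction that defines a strongly continuous dynamics on the quasilocal algebra $\mathcal A$, together with the following data:

- A group of gauge rotations $\alpha_\phi$ of period $2\pi$ acts on the bridge operators by $\alpha_\phi(A)=T_\phi A$.
- The dynamics commutes with $\alpha_\theta$, where $\theta=2\pi/n$.
- A pure ground state $\omega$ is fixed. The space $\mathcal H$ is its sector, that is, its Gelfand–Naimark–Segal (GNS) space. The vector $\psi$ of $\omega$ spans $\ker H$.

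The degeneracy $d$ is the number of distinct states $\omega\circ\alpha_{s\theta}$, $s\in\mathbb Z$. The energy and the gauge current are

$$
E(\phi)=\epsilon(T_\phi),\qquad j(\phi)=dE/d\phi . \tag{2}
$$

Thus $E$ is the lowest energy available when both halves remain in their original states far from the bridge. It is Lipschitz, so $j$ exists almost everywhere. Call the bridge *complete* if the time-evolved operators $A_k(t)$ generate $\mathcal A$. Completeness implies (A).

**Corollary 1.** *For a lattice sample with a complete bridge satisfying (B), $s\theta$ is a period of $j$ if and only if $d$ divides $s$. For all other integers $s$, $E(s\theta)>E(0)$.*

Each of the $d$ branches $E(\phi+s\theta)$ is therefore strictly the lowest at $\phi=-s\theta$. For $d>1$, distinct branches must cross in every cycle of the Hamiltonian.

If the bridge is not complete, the corollary still holds on the subspace that the $A_k(t)$ generate from $\psi$. Then $d$ counts the states that differ in some correlation function of the $A_k(t)$. No probe coupled through these operators can resolve more.

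Protected edge states lie within one sector and leave the period unchanged. They appear instead in a conserved charge.

**Corollary 2.** *Assume (A) and (B). Suppose $T_\theta$ and $T'$ satisfy statement 3 with unitaries $U$ and $U'$, and $T'$ commutes with all $T_\phi$. Then $U'U=\chi\,UU'$ for a phase $\chi$, and $U'\otimes\bar U'$ commutes with every $H_{\rm gp}(T_\phi)$. Its ground-state value is $1$ at $\phi=0$ and $\chi$ at $\phi=\theta$. If $\chi\neq1$, the gap closes during the cycle. Every level of $H$ with finite multiplicity $D$ obeys $\chi^D=1$.*

The phase $\chi$ is the standard invariant of symmetry-protected edge states [14]. Here it is read off exactly from the ground state of the pump.

It remains to check (B). Say that a lattice sample has *no competing phase* if every weak-$*$ limit of states on $\mathcal H$ with bounded mean energy is a mixture of density matrices in the sectors of the $d$ states $\omega\circ\alpha_{s\theta}$. This property does not involve the bridge.

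**Proposition 1.** *Let $\ker H$ be nonzero and finite dimensional, with a gap $\Delta$ above it.*

*(a) Condition (B) holds if $g\sum_k\|A_k\|^2<\Delta$.*

*(b) For a lattice sample with no competing phase, (B) holds for every $g>0$.*

Some such condition is necessary. In the gapless Heisenberg ferromagnet polarized along $x$, rotations about $z$ are broken and the bridge is complete, yet $j$ vanishes identically.

*Spin model.*—We add static interactions $J^zS^z_jS^z_{j+1}$ to the driven XY chain of Ref. [3]. The two halves have equal couplings up to their drive-controlled pairing phases $2\phi_L$ and $2\phi_R$. They are joined by a static pairing bond. To first order in the inverse drive frequency, the Floquet Hamiltonian is gauge equivalent to Eq. (1) with

$$
H=\sum_{j\ge1}\left(J^x_jS^x_jS^x_{j+1}+J^y_jS^y_jS^y_{j+1}+J^z_jS^z_jS^z_{j+1}+h_jS^z_j\right)+\text{const} \tag{3}
$$

and $A=(S^x_1,S^y_1)$. The bridge between the end spins $l$ and $r$ is

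$$
H_b=-\frac g2\left(e^{i\phi}S^+_lS^+_r+\text{H.c.}\right),\qquad \phi=\phi_L+\phi_R . \tag{4}
$$

Here $\theta=\pi$, and $\alpha_\pi$ is the parity transformation.

**Corollary 3.** *Let the couplings in Eq. (3) be bounded, with $0<|J^y_j|<|J^x_j|$, and otherwise arbitrary. Let $\omega$ be a pure ground state that is nondegenerate in its sector, and assume (B). The least period of $j$ is $\pi$ if $\omega$ is parity invariant, and $2\pi$ if it is not.*

In fermion language, this is the $4\pi$ effect of an interacting, possibly disordered, Kitaev chain. By Proposition 1, it holds for every gapped chain of this form when $g<2\Delta$. It holds for all $g>0$ in the noncritical XY chain and on the interacting frustration-free line [15], where we verify that no phase competes.

At weak coupling the special form of the bridge is not essential. Take a gapped chain as in Corollary 3, a general bond $-g_xS^x_lS^x_r+g_yS^y_lS^y_r$, and $\phi_R=0$. For almost every $(g_x,g_y)$ with $|g_x|+|g_y|<2\Delta$, the current has period $\pi$ in $\phi_L$ if and only if parity is unbroken.

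*Floquet gauge current.*—We now turn to the size of the signal, $\int_0^\theta j\,d\phi=E(\theta)-E(0)$. Let $m_k=\langle\Psi_0|A_k\otimes1|\Psi_0\rangle$ be the order parameter at the untwisted bridge. Let $a$ be the maximum of $\|u\cdot A\|$ over real unit vectors $u$.

**Theorem 2.** *Under (A) and (B),*

$$
\epsilon(T)-\epsilon_0\ \ge\ \frac{g\,|Tm-m|^2}{2+16ga^2/\gamma}. \tag{5}
$$

For the spin model this reads

$$
E(\phi)-E(0)\ \ge\ \frac{g\,|m|^2(1-\cos\phi)}{1+2g/\gamma}. \tag{6}
$$

The linear law of Ref. [3] thus survives at finite coupling as an inequality.

If $m=0$, Theorem 1 still guarantees a signal, and at weak coupling we can compute it. Define the imaginary-time correlation tensors of the isolated sample,

$$
G^{(p)}_{k_1\dots k_p}(\tau)=\langle\psi|A_{k_1}e^{-\tau_1H}A_{k_2}\cdots e^{-\tau_{p-1}H}A_{k_p}|\psi\rangle . \tag{7}
$$

**Theorem 3.** *Let $H$ have a nondegenerate zero-energy ground state $\psi$ and a gap. Let $\ell$ be the lowest order at which $T^{\otimes\ell}G^{(\ell)}\not\equiv G^{(\ell)}$. Then*

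$$
\epsilon(T)-\epsilon_0=\frac{g^\ell}{2}\int_{[0,\infty)^{\ell-1}}\left|T^{\otimes\ell}G^{(\ell)}-G^{(\ell)}\right|^2d\tau+O(g^{\ell+1}). \tag{8}
$$

The coefficient is a sum of squares, so different virtual processes cannot cancel. For $\ell=1$, Eq. (8) shows that Eq. (5) is sharp as $g\to0$.

As an example, take the spin-1 chain $H=J\sum_j(1-D_jD_{j+1})$ with $J>0$ and $D=(S^x)^2-(S^y)^2$. Let $|a\rangle$ be the state annihilated by $S^a$. The two ground states are the products of $|x\rangle$ and of $|y\rangle$, and they are exchanged by $\theta=\pi/2$. In the first, with $A=(S^x_1,S^y_1)$, we have $G^{(1)}=0$. The only nonzero entry of $G^{(2)}$ is $G_{yy}=e^{-J\tau}$. Hence

$$
E(\phi)-E(0)=\frac{g^2}{2J}\sin^2\phi+O(g^3).
$$

The current is quadratic in $g$, which in the XY chain would indicate a unique ground state. Its period $2\theta$ nevertheless gives the correct value $d=2$.

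*Experimental realization.*—The mirror pump can use the trapped-ion controls described in Ref. [3], with equal amplitudes on the two halves. The current is a two-spin correlator, $j=g\,\mathrm{Im}\,(e^{i\phi}\langle S^+_lS^+_r\rangle)$. In a finite chain, a sector is selected by mirror-symmetric pinning fields at the far ends. Theorem 2 applies to this finite system, and its constants do not depend on the number of ions.

The lower bound also does not require a slow sweep. If the system starts in $\Psi_0$, the measured integral $\int_0^\theta j\,d\phi$ is the work done on it. This is at least $E(\theta)-E(0)$ at any sweep rate.

*Concluding remarks.*—For a gapped mirror junction, the anomalous period is both necessary and sufficient for symmetry breaking that is accessible through the bridge. It can be used without knowing the order parameter.

Three limits should be noted. Our statements concern the effective Floquet Hamiltonian and do not address heating. A given cycle detects only degeneracies associated with the symmetry being twisted. Finally, for strong bridges between general interacting samples, either (B) or the absence of a competing phase remains a hypothesis.

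---

# Supplemental Material

We derive the reflection identity, prove the statements on the period and size of the current, establish the gap criteria, and treat the driven XYZ chain.

## Reflection identity

Identify $\mathcal H\otimes\bar{\mathcal H}$ with the Hilbert–Schmidt operators on $\mathcal H$, with norm $\|\cdot\|_2$. Then $(B\otimes\bar B')C=BCB'^\dagger$. For a normalized $C$, write the polar decomposition

$$
C=VY,\qquad Y=(C^\dagger C)^{1/2},\qquad X=(CC^\dagger)^{1/2}=VYV^\dagger .
$$

The closed quadratic form of $H_{\rm gp}(T)$ is

$$
q_T(C)=\|H^{1/2}X\|_2^2+\|H^{1/2}Y\|_2^2-g\sum_k\mathrm{Tr}\,[C^\dagger(TA)_kCA_k].
$$

If $C$ is in the form domain, so are the normalized positive operators $X$ and $Y$.

Put $A'_k=V^\dagger(TA)_kV$. The trace above equals $\mathrm{Tr}(YA'_kYA_k)$. Since $T$ is orthogonal,

$$
\sum_k\mathrm{Tr}(XA_kXA_k)=\sum_k\mathrm{Tr}[X(TA)_kX(TA)_k]=\sum_k\mathrm{Tr}(YA'_kYA'_k).
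$$

Completing the square gives

$$
q_T(C)=\tfrac12q_1(X)+\tfrac12q_1(Y)+\frac g2\sum_k\left\|Y^{1/2}(A'_k-A_k)Y^{1/2}\right\|_2^2. \tag{S1}
$$

This is the inequality of Refs. [8,9] with its remainder kept. It gives $\epsilon(T)\ge\epsilon_0$ without (A) or (B).

We also need the Dyson series in the bounded bridge,

$$
e^{-\beta[H_{\rm gp}(T)-\epsilon_0]}\,C=\int d\mu(w)\,K_w(T)\,C\,K_w^\dagger . \tag{S2}
$$

Here $w$ consists of an order $p\ge0$, indices $k_1,\dots,k_p$, and times $\tau_0,\dots,\tau_p\ge0$ with sum $\beta$. The operators are

$$
K_w(T)=e^{-\tau_0H}(TA)_{k_1}e^{-\tau_1H}\cdots(TA)_{k_p}e^{-\tau_pH},\qquad K_w=K_w(1).
$$

The positive measure $\mu$ sums over $p$ and the indices, and integrates over the times with weight $e^{\beta\epsilon_0}g^p$. The term $p=0$ is an atom.

**Lemma S1.** *Under (A) and (B), the ground state of $H_{\rm gp}(1)$ is unique and is given by a positive injective operator $C_0$.*

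*Proof.* We follow Ref. [10]. A ground state exists by (B). Suppose $C\ge0$ is a ground state and $Cv=0$. By Eq. (S2),

$$
\int d\mu\,\|C^{1/2}K_w^\dagger v\|^2=0 .
$$

Strong continuity gives $K_w^\dagger v\in\ker C$ for all $w$ and $\beta$. Taking $p=0$, and then $p=1$ with $\beta\to0$, shows that $\ker C$ is invariant under $e^{-\beta H}$ and each $A_k$. By (A), $C$ is injective.

Since $q_1(C^\dagger)=q_1(C)$, the ground space is spanned by Hermitian operators. If $C$ is one of them, Eq. (S1) shows that $|C|$ is also a ground state. The positive operators $|C|\pm C$ then lie in the ground space and have zero product. They cannot both be injective, so one vanishes. Every Hermitian ground state is thus positive and injective up to a sign. Two such operators cannot be orthogonal. ∎

## Period of the gauge current

### Proof of Theorem 1

Statement 3 gives $(U^\dagger\otimes1)H_{\rm gp}(T'T)(U\otimes1)=H_{\rm gp}(T')$. This proves statement 2 and the claim about the ground state. Statement 2 clearly implies statement 1. Assume now that $\epsilon(T)=\epsilon_0$.

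*The infimum is attained.* Take normalized $C_\nu$ with $q_T(C_\nu)\to\epsilon_0$. By Eq. (S1), both $q_1(X_\nu)$ and $q_1(Y_\nu)$ tend to $\epsilon_0$. The overlaps of $X_\nu$ and $Y_\nu$ with $C_0$ are nonnegative, so (B) implies that both sequences converge to $C_0$ in $\|\cdot\|_2$.

For a finite-rank projection $P$,

$$
\|C_\nu-PC_\nu P\|_2\le\|(1-P)X_\nu\|_2+\|Y_\nu(1-P)\|_2\longrightarrow2\|(1-P)C_0\|_2 .
$$

The limit can be made arbitrarily small, and $PC_\nu P$ is a bounded sequence in a finite-dimensional space. Hence a subsequence of $C_\nu$ converges in norm to some $C$. A closed semibounded form is lower semicontinuous, so $C$ is a ground state of $H_{\rm gp}(T)$. It has $X=Y=C_0$.

*The minimizer defines a symmetry.* Since $C_0$ is injective, so are $C$ and $C^\dagger$. The partial isometry $V$ is therefore a unitary $U$, with $C=UC_0$ and $UC_0U^\dagger=C_0$. The last term of Eq. (S1) vanishes. As $C_0^{1/2}$ is injective with dense range, $U^\dagger(TA)_kU=A_k$.

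It remains to show that $U$ commutes with $H$. Put $K'_w=U^\dagger K_w(T)U$. Then

$$
\int d\mu\,K_wC_0K_w^\dagger=\int d\mu\,K'_wC_0K_w^\dagger=\int d\mu\,K'_wC_0K_w'^\dagger=C_0 .
$$

The first integral is Eq. (S2) for $C_0$. The second is Eq. (S2) for $UC_0$, multiplied by $U^\dagger$. The third follows from the first, by the orthogonality of $T$ and $[U,C_0]=0$. Combining these with the adjoint of the second gives

$$
\int d\mu\,(K'_w-K_w)\,C_0\,(K'_w-K_w)^\dagger=0 .
$$

The integrand is positive, so it vanishes at the atom $p=0$. Thus $U^\dagger e^{-\beta H}U=e^{-\beta H}$. ∎

### Proof of Corollary 1

Suppose $\vartheta$ is a period of $j$. Then $E(\phi+\vartheta)-E(\phi)$ is constant. Its average over $[0,2\pi]$ vanishes, so $E(\vartheta)=E(0)$. By Theorem 1, the periods of $j$ are therefore exactly the angles $\vartheta$ for which $T_\vartheta$ satisfies statement 3.

Let $\pi_0$ be the GNS representation of $\omega$. It is irreducible because $\omega$ is pure, so completeness implies (A).

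If $d$ divides $s$, then $\omega\circ\alpha_{s\theta}=\omega$. The formula $U\pi_0(O)\psi=\pi_0(\alpha_{s\theta}O)\psi$ defines a unitary satisfying statement 3.

Conversely, let $U$ satisfy statement 3 for $T_{s\theta}$. The relation $U\pi_0(O)U^\dagger=\pi_0(\alpha_{s\theta}O)$ holds for $O=A_k(t)$, and hence on $\mathcal A$. Since $\psi$ spans $\ker H$, $U\psi$ is a multiple of $\psi$. Thus $\omega\circ\alpha_{s\theta}=\omega$, and $d$ divides $s$. ∎

For an incomplete bridge, replace $\mathcal A$ by the unital algebra generated by the $A_k(t)$, and $\mathcal H$ by the subspace it generates from $\psi$. A projection commuting with $H$ and the $A_k$ maps $\psi$ to $\psi$ or to $0$. By cyclicity it equals $1$ or $0$. So (A) holds, and the same proof applies with (B) understood on this subspace.

### Proof of Corollary 2

The operator $U'UU'^\dagger U^\dagger$ commutes with $H$ and with every $A_k$. By (A) and Schur's lemma it is a phase $\chi$. Taking determinants on an eigenspace of $H$ gives $\chi^D=1$.

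Conjugation by $U'\otimes\bar U'$ replaces $T_\phi$ by $T'^{-1}T_\phi T'=T_\phi$, so this operator is conserved. The operator $U'C_0U'^\dagger$ is a positive normalized ground state of $H_{\rm gp}(1)$, so it equals $C_0$. Therefore $U'(UC_0)U'^\dagger=\chi\,UC_0$.

If the ground state were nondegenerate and gapped for all $\phi\in[0,\theta]$, it could be chosen continuous in $\phi$. Its charge would then be constant, because states of different charge are orthogonal. ∎

## Size of the gauge current

### Arbitrary bridge: proof of Theorem 2

Take a normalized $C$ in the form domain. For $Z=X,Y$ define

$$
p_Z=1-(\mathrm{Tr}\,C_0Z)^2,\qquad (m_Z)_k=\mathrm{Tr}\,Z^2A_k .
$$

The gap gives $q_1(Z)\ge\epsilon_0+\gamma p_Z$. The projections onto the pure states $Z$ and $C_0$ differ by $2\sqrt{p_Z}$ in trace norm, so $|m_Z-m|\le2a\sqrt{p_Z}$.

Since $\|Y\|_2=1$, the Cauchy–Schwarz inequality gives

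$$
\left\|Y^{1/2}(A'_k-A_k)Y^{1/2}\right\|_2\ge\left|\mathrm{Tr}\,Y^2(A'_k-A_k)\right|=\left|(Tm_X-m_Y)_k\right| .
$$

With $z=|Tm_X-m_Y|$, Eq. (S1) yields

$$
q_T(C)-\epsilon_0\ge\frac\gamma2p_X+\frac\gamma2p_Y+\frac g2z^2 .
$$

By the triangle and Cauchy–Schwarz inequalities,

$$
|Tm-m|^2\le\left(2a\sqrt{p_X}+2a\sqrt{p_Y}+z\right)^2\le\left(\frac{16a^2}{\gamma}+\frac2g\right)\left[q_T(C)-\epsilon_0\right].
$$

Taking the infimum over $C$ proves Eq. (5). ∎

### Weak bridge: proof of Theorem 3

Write $H_{\rm gp}(T)=H_0-gW_T$. Let $\Pi$ project onto $\psi\otimes\bar\psi$, and let $\langle\cdot\rangle$ be the expectation in that state. For small $g$, the Feshbach formula shows that $\epsilon(T)=O(g)$ solves $z=\Sigma_T(z)$, where

$$
\Sigma_T(z)=-\sum_{p\ge1}g^p\int_{[0,\infty)^{p-1}}d\tau\;e^{z\sum_i\tau_i}\left\langle W_T(e^{-\tau_1H_0}-\Pi)W_T\cdots(e^{-\tau_{p-1}H_0}-\Pi)W_T\right\rangle .
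$$

Because $\|e^{-\tau H_0}-\Pi\|\le e^{-\tau\Delta}$, the series converges uniformly for $|z|\le\Delta/2$ and small $g$. Its coefficients are real for real $z$.

Expand the integrand in powers of $\Pi$. Each term is a product of scalar products $\overline{G^{(p')}}\cdot T^{\otimes p'}G^{(p')}$ whose orders $p'$ add up to $p$. Factors with $p'<\ell$ are the same as for $T=1$. Through order $g^\ell$, the only term that changes is the one with $p=\ell$ and no $\Pi$. For it, with $G=G^{(\ell)}$, orthogonality gives

$$
|G|^2-\mathrm{Re}\,\bar G\cdot T^{\otimes\ell}G=\tfrac12\left|T^{\otimes\ell}G-G\right|^2 .
$$

This expression is the real part of a difference of two integrands, so it is $O(e^{-\Delta\sum_i\tau_i})$. For real $z$ we obtain

$$
\Sigma_T(z)-\Sigma_1(z)=\frac{g^\ell}2\int d\tau\,e^{z\sum_i\tau_i}\left|T^{\otimes\ell}G-G\right|^2+O(g^{\ell+1}).
$$

Subtract the equations for $\epsilon(T)$ and $\epsilon_0$. Using $z=O(g)$ and $\partial_z\Sigma_1=O(g^2)$ gives Eq. (8). ∎

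## Gap of the untwisted junction

### Proof of Proposition 1

(a) The trial state $\psi\otimes\bar\psi$, with $\psi\in\ker H$, gives $\epsilon_0\le0$. By the min-max principle, the essential spectrum lies at or above $\Delta-g\sum_k\|A_k\|^2>0$. So $\epsilon_0$ is isolated.

(b) We show that every point $\lambda$ of the essential spectrum satisfies $\lambda\ge\epsilon_0+\Delta$. The argument is in the spirit of the method of limits at infinity for Schrödinger operators [16].

Realize the $d$ sectors on $\mathcal H$ by $\pi_s=\pi_0\circ\alpha_{s\theta}$. These irreducible representations have the same $H$ and $\psi$. They are inequivalent: an intertwiner would preserve $H$ up to a constant, which must vanish, and would therefore fix $\psi$ up to a phase. In the sector $\pi_s\otimes\bar\pi_{s'}$, the untwisted junction is represented by $H_{\rm gp}(T_{(s-s')\theta})$. This operator is at least $\epsilon_0$ by Eq. (S1).

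Choose unit vectors $\Phi_\nu$ tending weakly to zero with $[H_{\rm gp}(1)-\lambda]\Phi_\nu\to0$. Along a subsequence, their states on $\mathcal A\otimes\bar{\mathcal A}$ converge to a state $\varpi$. It is stationary under the coupled dynamics. Both marginals are limits of states of bounded energy, so they are mixtures of density matrices in the $d$ sectors.

In the GNS space of $\varpi$, act on the cyclic vector with an element of $\bar{\mathcal A}$. The resulting functional on $\mathcal A$ is dominated by a multiple of the left marginal. Hence $\mathcal A$ acts as a direct sum of copies of the $\pi_s$, and the same holds for $\bar{\mathcal A}$ and the $\bar\pi_s$. The two actions commute. So $\varpi$ is a unique mixture of density matrices in the sectors $\pi_s\otimes\bar\pi_{s'}$.

By stationarity, each density matrix commutes with the Hamiltonian of its sector. Some sector therefore contains a normalized eigenvector $\xi$, of energy $\lambda'\ge\epsilon_0$, such that $\varpi\ge c\,\langle\xi|\cdot|\xi\rangle$ with $c>0$.

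By irreducibility, choose $B\in\mathcal A\otimes\bar{\mathcal A}$ with $\langle\psi\otimes\bar\psi|B\xi\rangle\ne0$ in that sector. Let $f$ be a Schwartz function whose transform $\hat f(x)=\int f(t)e^{itx}dt$ is supported in $(-\eta,\eta)$, with $\hat f(0)=1$. Define

$$
B_f=\int dt\,f(t)\,e^{itH_0}B\,e^{-it(H_{\rm gp}-\lambda')}.
$$

This is a single element of $\mathcal A\otimes\bar{\mathcal A}$, represented by this formula in each sector. Indeed, $e^{itH_0}e^{-itH_{\rm gp}}$ is given by a norm-convergent Dyson series in that algebra.

Now $\langle\psi\otimes\bar\psi|B_f\xi\rangle=\langle\psi\otimes\bar\psi|B\xi\rangle\ne0$. It follows that

$$
\lim_\nu\|B_f\Phi_\nu\|^2=\varpi(B_f^\dagger B_f)>0 .
$$

On the other hand, dominated convergence gives

$$
B_f\Phi_\nu=\hat f(H_0-\lambda+\lambda')\,B\Phi_\nu+o(1).
$$

If $\lambda-\lambda'+\eta<\Delta$, the operator $\hat f(H_0-\lambda+\lambda')$ has rank at most one. The right side then tends to zero, a contradiction. Letting $\eta\to0$ gives $\lambda\ge\lambda'+\Delta\ge\epsilon_0+\Delta$. ∎

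### Failure without a gap

Take $H=\sum_j(\frac14-\mathbf S_j\cdot\mathbf S_{j+1})$ in the sector polarized along $x$, with $A=(S^x_1,S^y_1)$. The bridge is complete, as shown in the next section. Zero-energy vectors are invariant under permutations of the sites, so $\psi$ is the only one in this sector. Since $\langle\psi|S^x_1|\psi\rangle\neq0$, statement 3 fails for $0<\phi<2\pi$.

Now use a slow twist [17]. Given a finite-energy state of the untwisted junction, rotate the left spins about $z$. Let the angle decrease linearly from $\vartheta$ at the bridge to zero over $N$ bonds. The energy of the new state for $H_{\rm gp}(T_\vartheta)$ exceeds the original energy by $c_N\vartheta+O(1/N)$, with $c_N$ independent of $\vartheta$.

One of the choices $\vartheta=\phi$ and $\vartheta=\phi-2\pi$ has $c_N\vartheta\le0$. Hence $E(\phi)\le E(0)$, and Eq. (S1) gives equality for all $\phi$.

## The driven XYZ chain

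### Floquet Hamiltonian

Let $J^\pm=(J^x\pm J^y)/2$. Drive the XY couplings and the field at frequency $\Omega$, with phases $\theta^J$ and $\theta^h_a$ on side $a=L,R$. As derived in Ref. [3], at order $1/\Omega$ this adds $\zeta_a(S^x_jS^y_{j+1}+S^y_jS^x_{j+1})$ to each driven bond, where

$$
\zeta_a=-\delta J^-_a\,\delta h^z_a\,\sin(\theta^h_a-\theta^J)/\Omega .
$$

This correction involves only nonzero Fourier components. The static $J^z$ terms and the static bridge are therefore unchanged at this order.

Choose $J^-_a+i\zeta_a=\kappa e^{2i\phi_a}$ with fixed $\kappa$. The pairing term on side $a$ is then $\frac\kappa2e^{-2i\phi_a}S^+_jS^+_{j+1}+\text{H.c.}$ The rotation $S^+_j\to e^{i\phi_a}S^+_j$ turns both halves into the real Hamiltonian (3), with $J^{x,y}=J^+\pm\kappa$. It turns the bond $-g(S^x_lS^x_r-S^y_lS^y_r)$ into Eq. (4). Since $\bar S^y=-S^y$, the result is Eq. (1).

### Proof of Corollary 3

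Completeness follows from an induction of the kind used in quantum control [18]. The algebra generated by $S^{x,y}_1(t)$ is closed and invariant under the dynamics. It therefore contains $i[H,O]$ for each of its local elements $O$. It contains all operators on site 1. If it contains all operators on sites $1,\dots,j$, then from $i[H,S^z_j]$ it also contains

$$
Z_j=J^x_jS^y_jS^x_{j+1}-J^y_jS^x_jS^y_{j+1}.
$$

When $J^x_jJ^y_j\ne0$, the anticommutators of $Z_j$ with $S^y_j$ and $S^x_j$ give $S^x_{j+1}$ and $S^y_{j+1}$. So the bridge is complete. By Corollary 1, $\pi$ is a period exactly when $\omega$ is parity invariant.

Now let $\vartheta$ be any period, with unitary $U$. Conjugation by $U$ rotates $(S^x_1,S^y_1)$ by $\vartheta$. It therefore fixes $S^z_1$ and $Z_1=i[H,S^z_1]$. For a unit vector $u$ in the $xy$ plane,

$$
\{u\cdot\mathbf S_1,Z_1\}^2=\tfrac1{16}\left[(J^x_1u_y)^2+(J^y_1u_x)^2\right].
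$$

This number must be unchanged when $u$ is rotated by $\vartheta$. Since $|J^x_1|\ne|J^y_1|$, the angle $\vartheta$ is a multiple of $\pi$. ∎

For the general bond with $|g_x|+|g_y|<2\Delta$, the bridge has norm below $\Delta/2$. The lowest eigenvalue is then simple and real analytic in $(g_x,g_y)$ on this connected region. If parity is broken, $E(\pi)-E(0)$ is positive at small $g_x=g_y>0$, so its zero set has measure zero. If parity is unbroken, the parity unitary makes $\pi$ a period for every bond.

### Absence of competing phases

Suppose there are positive elements $e_i\in\mathcal A$ with three properties:

1. On $\mathcal H$, $\sum_ie_i$ is bounded above by a multiple of $H$.
2. Each finite sum $\sum_{i=N}^{N'}e_i$ has no spectrum in $(0,c)$, for a fixed $c>0$.
3. Any state vanishing on all $e_i$ with $i\ge N$ is a mixture of density matrices in the sectors $\pi_s$.

By property 1, a limit $\varrho$ of states of bounded energy has $\sum_i\varrho(e_i)<\infty$. By property 2, its GNS vector has weight at least $1-c^{-1}\sum_{i\ge N}\varrho(e_i)$ in the joint kernel of the $e_i$ with $i\ge N$. So $\varrho$ is a norm limit of the mixtures in property 3, and is itself such a mixture. No phase competes.

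*XY chain.* Take uniform couplings with $J^z=0$, $J^-\neq0$ and $|h|\ne|J^+|$. After the Jordan–Wigner transformation, the half chain consists of gapped quasiparticles and, if $|h|<|J^+|$, one Majorana zero mode $\Gamma$ [1,17]. Take $e_i=b_i^\dagger b_i$ for an orthonormal basis of the quasiparticle modes. Properties 1 and 2 are immediate.

A vector annihilated by all $b_i$ with $i\ge N$ is obtained by applying finitely many creation operators to vacuum vectors. When the zero mode is present, these can be chosen with $\Gamma=\pm1$. Each then defines one of the ground states, which gives property 3.

*Frustration-free line.* Here $H=\sum_je_j$ with positive bond terms, and the end site carries half the bulk field. On every interval, the kernel is spanned by two product states exchanged by parity, and the gap is bounded below uniformly [15,19]. This gives properties 1 and 2.

The overlap of the two product states tends to zero with the length of the interval. A state vanishing on all $e_j$ with $j\ge N$ therefore restricts to a mixture of them on $[N,\infty)$. The remaining sites are finite in number, so property 3 follows.
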